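\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\let\pa\partial
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dds}{\frac{\mathrm d}{\mathrm ds}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Partial regularity for the corrected DLSS equation]{Instantaneous filling of vacuum
and partial regularity for the corrected Derrida-Lebowitz-Speer-Spohn equation}
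\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the corrected Derrida-Lebowitz-Speer-Spohn equation on the circle with an
arbitrary probability density as initial datum. We prove that the logarithm of the unique weak
solution is integrable at every positive time, with a bound of order $t^{-1/2}$ that does not
depend on the datum. The solution is strictly positive and smooth outside a closed set of
vanishing one-dimensional parabolic Hausdorff measure. In particular, it is a positive classical
solution outside a set of times of dimension at most $1/4$, and at all times after
$1/(32\pi^4)$. We also obtain the optimal rate of convergence to equilibrium in the Hellinger
distance. The original Derrida-Lebowitz-Speer-Spohn equation is included as a special case.
\end{abstract}

\maketitle

\section{Introduction}
Fourth-order parabolic equations for a nonnegative unknown arise in lubrication theory, in
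quantum models of semiconductors and in statistical mechanics. They have no maximum principle,
and they typically degenerate or become singular where the unknown vanishes. Their regularity
theory is therefore largely a question about the size of the zero set, or \emph{vacuum},
of a solution.

We address this question for the equation
\begin{equation}\label{eq:dlss}
\pa_t u=-\frac12\big(u(\log u)_{xx}\big)_{xx}+2\delta\big(u^{3/4}(u^{1/4})_{xx}\big)_x,
\qquad u(0)=u_0,
\end{equation}
on $\T=\R/\mathbb Z$, where $\delta\in\R$ and $u_0$ is a probability density. For $\delta=0$
this is the Derrida-Lebowitz-Speer-Spohn (DLSS) equation for the fluctuations of the anchored
Toom interface \cite{DLSS}. The \emph{corrected DLSS equation}, with $\delta\ne0$, is due to
Bordenave, Germain and Trogdon \cite{BGT}.

Most of the theory concerns $\delta=0$. Bleher, Lebowitz and Speer \cite{BLS} showed that
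positive solutions exist locally in time and are smooth as long as they stay positive. To our
knowledge it is still open whether they always stay positive. Global nonnegative weak solutions
were constructed in \cite{JP00,JM08,GST}, and Fischer \cite{Fis13} found a uniqueness class.
Recently Matthes, Savar\'e and Schlichting \cite{MSS} constructed a canonical semigroup of
Hellinger contractions on convex domains of any dimension. Their theory allows for vacuum and
describes the operator on it. Less is known about the size of the vacuum. The support of a
solution spreads with infinite speed \cite{Fis14}, and positivity for large times is obtained
in \cite{JV}. If one \emph{assumes} $\log u_0\in L^1$, then the Lyapunov functional
$-\int\log u$ gives $\log u\in L^2(0,T;H^2)$, and hence positivity at almost every time
\cite{JP00,DGJ}.

For $\delta\neq0$ this Lyapunov functional is no longer available. The systematic search in
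Bukal's paper \cite{Buk} leaves only one entropy of power type, namely
\[
\E(u)=2\int_\T(\sqrt u-1)^2\dd x .
\]
Following that paper, we call a nonnegative function $u$ of unit mass a \emph{weak solution}
if, for every $T>0$, we have $u\in W^{1,1}(0,T;H^{-2}(\T))$, $f=u^{1/4}\in L^2(0,T;H^2(\T))$,
$u(0)=u_0$, and
\begin{equation}\label{eq:weak}
\pa_tu=-2\big(f^3f_{xx}-f^2f_x^2\big)_{xx}+2\delta\big(f^3f_{xx}\big)_x
\quad\text{in }H^{-2}(\T)\text{ for a.e. }t>0.
\end{equation}
The main theorem of Bukal \cite[Theorem 1.1]{Buk} states that a unique weak solution exists.
It gives no information on positivity or smoothness, for which only a heuristic argument is
offered in \cite{BGT}.

We show that this solution is classical outside a small set, whatever the initial datum. Let
$\cP^1$ be the one-dimensional Hausdorff measure for the parabolic metric
$\max\{|t-s|^{1/4},\operatorname{dist}(x,y)\}$. Space-time has dimension five in this metric.

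\begin{theorem}\label{tm:main}
Let $\delta\in\R$ and let $u_0\in L^1(\T)$ be nonnegative and of unit mass. Then
\eqref{eq:dlss} has a unique weak solution $u$. It is continuous on $(0,\infty)\times\T$
and has the following properties.
\begin{enumerate}[\rm(i)]
\item There is a constant $C$, depending only on $\delta$, such that for all $0<\tau\le1$
\begin{equation}\label{eq:logbound}
\sup_{t\ge\tau}\int_\T|\log u(t)|\dd x+\int_\tau^\infty\!\!\int_\T(\log u)_{xx}^2\dd x\dd t
\le\frac{C}{\sqrt\tau}\,.
\end{equation}
\item Outside the vacuum set $Z=\{(t,x):t>0,\ u(t,x)=0\}$, the function $u$ is a $C^\infty$
solution of \eqref{eq:dlss}, and
\[
\cP^1(Z)=0 .
\]
\item $Z\subset(0,T_*]\times\T$, where $T_*=1/(32\pi^4)$.
\end{enumerate}
\end{theorem}

By (i), $u(t)>0$ almost everywhere at \emph{every} $t>0$. Projecting $Z$ onto the two axes
gives two consequences of (ii). First, $u(t)$ is strictly positive and smooth for all $t$
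outside a relatively closed subset of $(0,\infty)$ whose $1/4$-dimensional Hausdorff measure
is zero. Second, for almost every $x$ one has $u(t,x)>0$ for \emph{all} $t>0$. As far as we
know, (i) and (ii) are new also for $\delta=0$, and (ii) is new even for smooth positive data.

The proof of (i) uses the weighted entropies
\[
\int_\T\frac{u^{\alpha/2}-1}{\alpha}\,\phi\dd x,\qquad\text{where}\quad
\frac43\phi_x+\delta\phi=\delta u .
\]
The weight $\phi$ depends on the solution and is bounded above and below. It multiplies the
uncontrolled part of the entropy production by $u$, and the Fisher information then takes care
of that part. We let the exponent $\alpha$ decrease towards zero within time $\tau$. The use of
a time dependent exponent is borrowed from Gross's proof of hypercontractivity \cite{Gro}.
Entropies with fixed singular weights were applied to the DLSS equation in \cite{Fis14}.

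Statement (ii) is an analogue of the theorems of Caffarelli, Kohn and Nirenberg \cite{CKN} for
the Navier-Stokes equations and of O\.za\'nski and Robinson \cite{OR} for a fourth-order surface
growth model. Instead of an $\eps$-regularity iteration, our proof counts the scales that
$\log u$ needs in order to pass from one level to the next.

The long time behavior can be sharpened as well. The proof of \cite[Theorem 1.2]{Buk} gives
decay of $\E$ at the rate $8\pi^4/(1+C\sqrt{\E(u_0)})$. The optimal rate is more than twice
as large and is the same for all data.

\begin{theorem}\label{tm:ltb}
The solution of Theorem \ref{tm:main} satisfies
\[
\E(u(t))\le\E(u_0)e^{-16\pi^4t}\quad(t\ge0),\qquad
\|u(t)-1\|_{L^\infty(\T)}\le\pi e^{-8\pi^4(t-T_*)}\quad(t\ge T_*).
\]
The rate $16\pi^4$ in the first inequality cannot be increased, for any $\delta$.
\end{theorem}

For $\delta=0$, rates independent of the datum go back to \cite{DGJ,JM08}. For $\delta\ne0$,
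exponential decay of the Fisher information was derived formally in \cite{BGT}.

\begin{remark}
The power $\tau^{-1/2}$ in \eqref{eq:logbound} is optimal for $\delta=0$, see Remark
\ref{rem:sharp}. We do not prove that $Z$ is empty, so the positivity problem of \cite{BLS}
is not settled here.
\end{remark}

Section \ref{sec:diss} contains identities and inequalities for smooth positive functions.
In Section \ref{sec:weak} we construct the solution from smooth positive approximations,
and prove uniqueness, Theorem \ref{tm:main}(iii) and Theorem \ref{tm:ltb}.
Section \ref{sec:vac} contains the proofs of (i) and (ii).

\section{Dissipation properties and weighted entropies}\label{sec:diss}

We write $\int$ for $\int_\T\dd x$ and $\|\cdot\|_r$ for the norm of $L^r(\T)$. Throughout,
\[
v=\sqrt u,\qquad f=u^{1/4},\qquad g=\log v,\qquad p=g_x,\qquad q=g_{xx}.
\]
In this section $u$ is smooth, strictly positive and of unit mass. For such functions
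\eqref{eq:dlss} reads
\begin{equation}\label{eq:v}
2\pa_tv=\A(v):=-v_{xxxx}+\frac{v_{xx}^2}{v}+\delta v_{xxx},
\end{equation}
and the right-hand side of \eqref{eq:dlss} equals
\begin{equation}\label{eq:flux}
v\A(v)=-(vv_{xx}-v_x^2)_{xx}+\delta\big(vv_{xx}-\tfrac12v_x^2\big)_x
=-(uq)_{xx}+\delta\big(u(q+\tfrac12p^2)\big)_x .
\end{equation}

\subsection{Entropy production estimates}
Besides $\E=4(1-\int v)$ we use the Fisher information $\F$ and two production functionals:
\[
\F=\int v_x^2,\qquad \D=\int uq^2,\qquad \cG=\int\Big(v_{xxx}-\frac{v_xv_{xx}}v\Big)^2 .
\]
Integration by parts gives, for every smooth $z>0$,
\begin{gather}
\int v\A(v)=0,\qquad\int\A(v)=\int\frac{v_{xx}^2}v,\qquad\int v_{xx}\A(v)=\cG,\label{eq:basic}\\
\int\big(z\A(v)+v\A(z)\big)=\int vz\Big(\frac{v_{xx}}v-\frac{z_{xx}}z\Big)^2\ge0.\label{eq:mono}
\end{gather}
The identities \eqref{eq:basic} are noted in \cite{BGT}, and \eqref{eq:mono} is the
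monotonicity property of \cite{JP01}. The inequalities in the next proposition are essentially
known, see \cite{DGJ,JM06,JV}. The last one follows from the sharp Sobolev inequality on the
circle \cite{Bec}, and we derive it by the heat flow method of \cite{BE}. Proofs are included
because the constants matter.

\begin{proposition}\label{prop:ineq}
The following inequalities hold:
\begin{gather}
4\F^2\le\D=\int\big(v_{xx}^2+\tfrac13up^4\big)\le(\F\cG)^{1/2},\qquad
\cG\ge\max\{16\F^3,\,16\pi^4\F,\,\D\},\label{eq:FDG}\\
\|v_{xxx}\|_2\le\tfrac94\cG^{1/2},\qquad\|u-1\|_\infty\le\F^{1/2},\label{eq:H3}\\
\int\frac{v_{xx}^2}{v}\ge4\int f_{xx}^2\ge8\pi^4\E .\label{eq:eep}
\end{gather}
\end{proposition}

\begin{proof}
Put $B_1=v_{xxx}-v_xv_{xx}/v$, $B_2=v_xv_{xx}/v$ and $B_3=v_x^3/v^2$. Since
$\int v_x^2v_{xx}/v=\frac13\int up^4$, both $\D$ and $-\int B_1v_x$ are equal to
$\int(v_{xx}^2+\frac13up^4)$. Moreover $\int uq=-2\F$. The Cauchy-Schwarz inequality gives
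the first part of \eqref{eq:FDG}. The second part follows from it and from
$\D\ge\|v_{xx}\|_2^2\ge4\pi^2\F$.

Integrating the identities
\[
(v_x^5/v^3)_x=5B_2B_3-3B_3^2,\qquad (B_3v_{xx})_x=3B_2^2+B_3(B_1-B_2),
\]
we get $\|B_3\|_2\le\frac53\|B_2\|_2$ and then
$3\|B_2\|_2\le\frac53(\|B_1\|_2+\|B_2\|_2)$. Thus $\|B_2\|_2\le\frac54\|B_1\|_2$, which bounds
$v_{xxx}=B_1+B_2$. Also $\max u-\min u\le\frac12\int|u_x|\le\F^{1/2}$. This proves \eqref{eq:H3}.

Finally, $\int v_{xx}^2/v=4\int f_{xx}^2+\frac{20}3\int f_x^4/f^2$. Let $h(s)^4$ solve the heat
equation with datum $u$, so that $\pa_sh=h_{xx}+3h_x^2/h$, $h(0)=f$ and $h\to1$ as
$s\to\infty$. Then
\[
\dds\int h^2=4\int h_x^2,\qquad
\dds\int h_x^2=-2\int\Big(h_{xx}^2+\frac{h_x^4}{h^2}\Big)\le-8\pi^2\int h_x^2 .
\]
Hence $\E/4=1-\int f^2\le(2\pi^2)^{-1}\int f_x^2\le(8\pi^4)^{-1}\int f_{xx}^2$.
\end{proof}

\subsection{A weight adapted to the third-order term}
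Let $\Phi\in C^\infty(\R)$ and $\phi\in C^\infty(\T)$, and set $\Phi_1=\Phi'-2\Phi$ and
$\Phi_2=\Phi_1'-2\Phi_1$. Testing \eqref{eq:flux} with $e^{-2g}\Phi(g)\phi$ gives
\begin{equation}\label{eq:renorm}
\begin{split}
\int\Phi\,\phi\,\frac{\A(v)}v=&-\int q\big[(\Phi_1q+\Phi_2p^2)\phi+2\Phi_1p\phi_x+\Phi\phi_{xx}\big]\\
&-\delta\int\big(q+\tfrac12p^2\big)\big(\Phi_1p\phi+\Phi\phi_x\big),
\end{split}
\end{equation}
where $\Phi,\Phi_1,\Phi_2$ are evaluated at $g$. Take $\Phi(g)=e^{\alpha g}=v^\alpha$ and put
$\beta=2-\alpha$, so that $\Phi_1=-\beta v^\alpha$ and $\Phi_2=\beta^2v^\alpha$. We add the
derivative
\[
\frac{\beta^2}3(v^\alpha p^3\phi)_x+\frac{\beta\delta}4(v^\alpha p^2\phi)_x
\]
to the integrand on the right and obtain
\begin{equation}\label{eq:key}
\begin{split}
\int v^{\alpha-1}\phi\,\A(v)=\int v^\alpha\Big[&\Big(\beta q^2+\frac{\alpha\beta^2}3p^4\Big)\phi
+\Big(\frac{\beta^2}4p^3+\frac{3\beta}2pq\Big)\Big(\frac43\phi_x+\delta\phi\Big)\\
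&+\frac{\alpha\delta}4\big(2\beta p^3\phi-p^2\phi_x\big)-q(\phi_{xx}+\delta\phi_x)\Big].
\end{split}
\end{equation}
As $\alpha\downarrow0$, the quartic term disappears and cannot absorb the terms $p^3$ and $pq$.
However, these two terms carry the same factor $\frac43\phi_x+\delta\phi$.

Let $b=3\delta/4$, and let $K$ be the periodic function with $K(x)=be^{-bx}/(1-e^{-b})$ on
$[0,1)$. For $\delta=0$ let $K=1$. Then $\int K=1$, and $K$ lies between two positive constants.
The weight $\phi=K*u$ therefore satisfies
\begin{equation}\label{eq:weight}
\frac43\phi_x+\delta\phi=\delta u,\qquad\int\phi=1,\qquad 0<\inf K\le\phi\le\sup K .
\end{equation}

\begin{proposition}[Weighted entropy production estimate]\label{prop:weighted}
Let $0<\alpha\le1$ and assume $v^\alpha\le2$. Set
\[
\phi=K*u,\qquad L_\alpha=\frac{v^\alpha-1}\alpha,\qquad I_\alpha=\int v^\alpha(q^2+\alpha p^4).
\]
There are constants $c,C>0$, depending only on $\delta$, such that
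\begin{gather}
\frac12\int v^{\alpha-1}\phi\,\A(v)+\int L_\alpha\,K*(v\A(v))\ge cI_\alpha-C(1+\cG),
\label{eq:wep}\\
\int|\pa_\alpha L_\alpha|\,\phi\le3(I_\alpha/\alpha)^{1/2}.\label{eq:dalpha}
\end{gather}
\end{proposition}

\begin{proof}
Consider the four groups of terms in \eqref{eq:key}, and note that $1\le\beta<2$. The first
group contributes at least $\frac13(\inf K)I_\alpha$. By \eqref{eq:weight} and \eqref{eq:FDG},
the second is bounded in absolute value by
\[
C\int u(|p|^3+|pq|)\le C\int u(p^2+p^4+q^2)\le C(\F+\D)\le C\cG .
\]
By Young's inequality the last two are bounded by $\eta I_\alpha+C_\eta(1+\|\phi\|_{H^2}^2)$
for every $\eta>0$. By \eqref{eq:weight}, \eqref{eq:H3} and \eqref{eq:FDG},
\[
\|\phi\|_{H^2}^2\le C\|u\|_{H^1}^2\le C(1+\F^{3/2})\le C(1+\cG).
\]
Next, $(L_\alpha)_{xx}=v^\alpha(q+\alpha p^2)$, and so
$\|(L_\alpha)_x\|_2\le\|(L_\alpha)_{xx}\|_2\le2I_\alpha^{1/2}$. Moving the derivatives in
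\eqref{eq:flux} onto $L_\alpha$ gives
\[
\Big|\int L_\alpha\,K*(v\A(v))\Big|\le CI_\alpha^{1/2}\int u(|q|+p^2)
\le C(I_\alpha\D)^{1/2}\le\eta I_\alpha+C_\eta\cG .
\]
Choosing $\eta$ small proves \eqref{eq:wep}.

With $y=v^\alpha$ we have $\pa_\alpha L_\alpha=\alpha^{-2}(y\log y-y+1)$. Since
$0\le y\log y-y+1\le(y-1)^2$, it follows that $|\pa_\alpha L_\alpha|\le L_\alpha^2$. The
function $v$ takes the value $1$, so $L_\alpha$ has a zero and
$\|L_\alpha\|_\infty^4\le\int v^{4\alpha}p^4\le8I_\alpha/\alpha$. This proves \eqref{eq:dalpha}.
\end{proof}

\section{Well-posedness and long time behavior of weak solutions}\label{sec:weak}

\subsection{Existence and uniqueness --- first part of Theorem \ref{tm:main}}
To apply Section \ref{sec:diss} we need approximations that are smooth and positive and that
dissipate the Fisher information. We construct them by adding a singular source term, pass to
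the limit, and then show that every weak solution equals this limit.

\subsubsection{Regularized equation}
For $0<\eps<1$ choose smooth functions $v_{0,\eps}>0$ with $\|v_{0,\eps}\|_2=1$ and
$v_{0,\eps}\to\sqrt{u_0}$ in $L^2(\T)$. Consider
\begin{equation}\label{eq:reg}
2\pa_tv=\A(v)+\eps v^{-12}-\mu v,\qquad\mu(t)=\eps\int v^{-11},\qquad v(0)=v_{0,\eps}.
\end{equation}
All terms on the right other than $-v_{xxxx}$ are smooth maps from
$\{v\in H^{k+3}(\T):\min v>0\}$ to $H^k(\T)$, for each $k\ge0$. Semilinear parabolic theory
\cite[Chapter 3]{Hen} gives a smooth positive solution on a maximal interval $[0,T_\eps)$.
If $T_\eps<\infty$, then $\|v\|_{H^3}+1/\min v$ is unbounded.

By \eqref{eq:basic}, $\ddt\|v\|_2^2=\mu(1-\|v\|_2^2)$, so the mass remains equal to one. Also
\begin{equation}\label{eq:dF}
\ddt\F=-\cG-12\eps\int v^{-13}v_x^2-\mu\F\le-\cG .
\end{equation}
Since $\cG\ge16\F^3$, this gives
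\begin{equation}\label{eq:Fbound}
\F(t)\le(32t)^{-1/2},\qquad\int_t^{T_\eps}\cG\dd s\le(32t)^{-1/2}.
\end{equation}
Now integrate \eqref{eq:reg} in space and time, using $0\le\int v\le1$ and
$v^{-11}\le\eta v^{-12}+\eta^{-11}$. Taking first $\eta=1/2$ and then $\eta=\eps^{1/12}$,
we find for $T<T_\eps$
\begin{equation}\label{eq:source}
\int_0^T\!\!\int\Big(\frac{v_{xx}^2}v+\frac\eps2v^{-12}\Big)\dd t\le2+2^{11}\eps T,\qquad
\int_0^T\mu\dd t\le C(1+T)\eps^{1/12}.
\end{equation}

Suppose that $T_\eps<\infty$. In this paragraph constants may depend on $\eps$ and on the
solution. We exclude zeros by combining H\"older continuity with the integrability of a
negative power, as in \cite{BF}. By \eqref{eq:dF} and \eqref{eq:source}, the function
$\tilde v=v\exp(\frac12\int_0^t\mu\dd s)$ is comparable to $v$ and bounded in $H^1(\T)$. It
satisfies $2\pa_t\tilde v\ge-\tilde v_{xxxx}+\delta\tilde v_{xxx}$. If $\zeta_r\ge0$ is a
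standard mollifier of radius $r<1/2$ centered at $x_0$, then
$\ddt\int\tilde v\zeta_r\ge-Cr^{-7/2}$. Since $H^1(\T)\subset C^{1/2}(\T)$, it follows that
\[
v(t,x)\le C\big(v(t_0,x_0)+r^{1/2}\big)\qquad
\text{if }0\le t_0-r^4\le t\le t_0<T_\eps,\quad|x-x_0|\le r .
\]
If $v$ took arbitrarily small values $v(t_0,x_0)$, it would do so with $t_0\ge T_\eps/2$. The
choice $r=v(t_0,x_0)^2$ would then give $\int_0^{t_0}\!\int v^{-12}\dd t\ge c/r$, contradicting
\eqref{eq:source}. Thus $v$ is bounded away from zero, and consequently
\[
\ddt\|v_{xxx}\|_2^2\le\frac14\big\|(v_{xx}^2/v+\eps v^{-12})_x\big\|_2^2
\le C\big(1+\|v_{xxx}\|_2^4\big).
\]
By \eqref{eq:H3} and \eqref{eq:dF}, $\|v_{xxx}\|_2^2$ is integrable on $(0,T_\eps)$. Gronwall's
lemma now bounds $\|v\|_{H^3}$, which is a contradiction. Hence $T_\eps=\infty$.

\subsubsection{Passage to the limit $\eps\downarrow0$}
We now write $v_\eps$ and $\mu_\eps$. As $\|v_\eps-v_{\eps'}\|_2^2=2-2\int v_\eps v_{\eps'}$,
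inequality \eqref{eq:mono} yields
\[
\ddt\|v_\eps-v_{\eps'}\|_2^2\le\mu_\eps+\mu_{\eps'} .
\]
By \eqref{eq:source}, $v_\eps$ converges in $C([0,T];L^2(\T))$, for every $T$, to some $v\ge0$
with $\|v(t)\|_2=1$ and $v(0)=\sqrt{u_0}$. For $0<\tau<T$, the bounds \eqref{eq:Fbound} and
\eqref{eq:H3} control $v_\eps$, and hence $v$, in
$L^\infty(\tau,T;H^1(\T))\cap L^2(\tau,T;H^3(\T))$. By interpolation,
\begin{equation}\label{eq:conv}
v_\eps\to v\quad\text{uniformly on }[\tau,T]\times\T\text{ and strongly in }L^2(\tau,T;H^2(\T)).
\end{equation}
By \eqref{eq:source} and \eqref{eq:eep}, $f=\sqrt v$ belongs to $L^2(0,T;H^2(\T))$.

We have $\pa_tv_\eps^2=v_\eps\A(v_\eps)+\eps v_\eps^{-11}-\mu_\eps v_\eps^2$, and the last two
terms tend to zero in $L^1((0,T)\times\T)$. By \eqref{eq:flux} and \eqref{eq:conv}, $u=v^2$
satisfies
\begin{equation}\label{eq:udist}
\pa_tu=-\big(\tfrac12u_{xx}-2v_x^2\big)_{xx}+\delta\big(\tfrac12u_{xx}-\tfrac32v_x^2\big)_x
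\end{equation}
in distributions, and this is \eqref{eq:weak}. The inequalities
$\|f_x\|_4^2\le3\|f\|_\infty\|f_{xx}\|_2$ and
$\|f\|_\infty\le C\|f\|_{H^2}^{1/7}\|f\|_4^{6/7}$ give
$\|\pa_tu\|_{H^{-2}}\le C\|f\|_{H^2}^{10/7}\in L^1(0,T)$. Thus $u$ is a weak solution, and it is
continuous for $t>0$.

\subsubsection{Uniqueness}
Let now $u=v^2=f^4$ be any weak solution. We derive the equation for $v$ by mollification, as
Fischer \cite{Fis13} does for $\delta=0$, but without assuming $v\in L^2(0,T;H^2(\T))$.

For nonnegative $f\in H^2(\T)$ we have $f_x=0$ on $\{f=0\}$, and we set all quotients equal to
zero there. Integrating $(f_x^3/(f+\kappa))_x$ and letting $\kappa\downarrow0$ gives
$\|f_x^2/f\|_2\le3\|f_{xx}\|_2$ (cf.~\cite{LV}). Hence $\Gamma=|f_{xx}|+f_x^2/f$ satisfies
$\|\Gamma\|_2\le4\|f_{xx}\|_2$. By dominated convergence, the same approximation shows that
$f_x^3/f\in W^{1,1}(\T)$, with derivative zero a.e.\ on $\{f=0\}$.
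Write \eqref{eq:weak} as $\pa_tu=-X_{xx}+\delta Y_x$, with $X=vv_{xx}-v_x^2$ and
$Y=vv_{xx}-\frac12v_x^2$. Then
\[
|X|+|Y|+|u_{xx}|\le Cf^3\Gamma,\qquad u_x^2\le16uf^3\Gamma .
\]

Let $\rho(x)=1/(\pi\cosh x)$ and $\rho_\sigma=\sigma^{-1}\rho(\cdot/\sigma)$. With convolutions
on $\R$, put $U=\rho_\sigma*u>0$ and $N=\rho_\sigma*(f^3\Gamma)$. Since
$|\rho'|,|\rho''|\le\rho$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:moll1}
|U_{xx}|+\frac{U_x^2}U\le C\min\{N,\sigma^{-2}U\},\qquad
\frac{N^2}U\le\|f\|_\infty^2\,\rho_\sigma*\Gamma^2 .
\end{equation}
We claim that also
\begin{equation}\label{eq:moll2}
U^{-3/2}N\min\{N,\sigma^{-2}U\}\le\sqrt5\,\big(\sigma^{-1}\rho^{1/2}(\cdot/\sigma)\big)*\Gamma^2 .
\end{equation}
After a translation, a dilation and multiplication of $f$ by a constant, it suffices to check
this at $x=0$ with $\sigma=1$ and $U(0)=1$. In that case
$\sup\rho u\le\int_\R|(\rho u)_x|\le1+4N^{1/2}$, and so
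\[
N^2\le\int_\R(\rho u)^{3/2}\int_\R\rho^{1/2}\Gamma^2
\le(1+4N^{1/2})^{1/2}\int_\R\rho^{1/2}\Gamma^2 .
\]
Division by $\max\{N,1\}$ proves \eqref{eq:moll2}.

For $z\in C^\infty([0,T]\times\T)$ and $\eta>0$, the chain rule gives
\[
\begin{split}
2\ddt\int z\sqrt{U+\eta}={}&2\int\pa_tz\sqrt{U+\eta}
-\int(\rho_\sigma*X)\Big(\frac z{\sqrt{U+\eta}}\Big)_{xx}\\
&-\delta\int(\rho_\sigma*Y)\Big(\frac z{\sqrt{U+\eta}}\Big)_x .
\end{split}
\]
The last two integrands are bounded by $C_zNU^{-1/2}(1+|U_{xx}|/U+U_x^2/U^2)$. By
\eqref{eq:moll1} and \eqref{eq:moll2}, their integrals are bounded by
$C_z\|f\|_{H^2}^2\in L^1(0,T)$. For a.e.\ $t$ we have $U\to u$ in $H^2(\T)$, while
$\rho_\sigma*X\to X$ and $\rho_\sigma*Y\to Y$ in $L^2(\T)$. We may therefore integrate in time
and let $\sigma\downarrow0$. The two resulting integrands vanish on $\{f=0\}$ and are bounded
by $C_z(f\Gamma+\Gamma^2)$, so we may then let $\eta\downarrow0$. On $\{f>0\}$ we have
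\begin{align*}
X(z/v)_{xx}&=v_{xx}z_{xx}-zv_{xx}^2/v+\big(8zf_x^3/f-4z_xf_x^2\big)_x,\\
Y(z/v)_x&=v_{xx}z_x-2(zf_x^2)_x .
\end{align*}
The right-hand sides vanish a.e.\ on $\{f=0\}$, and the exact derivatives have integral zero.
Thus, for a.e.\ $t$,
\begin{equation}\label{eq:vweak}
2\int vz\,\Big|_0^t=\int_0^t\!\!\int\Big(2v\,\pa_tz-v_{xx}z_{xx}+\frac{v_{xx}^2}vz
-\delta v_{xx}z_x\Big)\dd s .
\end{equation}
If $z>0$, completing the square as in \eqref{eq:mono} gives
\begin{equation}\label{eq:compare}
2\int vz\,\Big|_0^t\ge\int_0^t\!\!\int v\big(2\pa_tz-\A(z)\big)\dd s .
\end{equation}
For $\delta=0$, an inequality of this form characterizes the semigroup of \cite{MSS}. With
$z=v_\eps$ it yields
\[
\|v(t)-v_\eps(t)\|_2^2\le\|\sqrt{u_0}-v_{0,\eps}\|_2^2+\int_0^t\mu_\eps\dd s\longrightarrow0 .
\]
Hence $u$ is the solution constructed above.

\subsection{Large time behavior --- proofs of Theorems \ref{tm:main}(iii) and \ref{tm:ltb}}
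By lower semicontinuity, \eqref{eq:Fbound} gives $\|v_x(t)\|_2^2\le(32t)^{-1/2}$ for every
$t>0$. If $v(t)$ has a zero, the Poincar\'e inequality with Dirichlet conditions on an interval
of length one gives $\|v_x(t)\|_2^2\ge\pi^2$. Then $t\le T_*$, which is
Theorem \ref{tm:main}(iii).

\begin{proof}[Proof of Theorem \ref{tm:ltb}]
By \eqref{eq:basic}, \eqref{eq:eep}, \eqref{eq:dF} and \eqref{eq:FDG}, the solutions of
\eqref{eq:reg} satisfy
\[
\ddt\E\le-2\int\frac{v_{xx}^2}v+2\mu\le-16\pi^4\E+2\mu,\qquad\ddt\F\le-16\pi^4\F .
\]
Moreover $\F(T_*)\le\pi^2$ and $\|u-1\|_\infty\le\F^{1/2}$. Both estimates follow as
$\eps\downarrow0$.

For optimality let $\sqrt{u_0}=(1+a\cos2\pi x)/\sqrt{1+a^2/2}$ with $0<a<1$. By
\eqref{eq:compare}, $v$ agrees for short times with the local smooth solution of \eqref{eq:v}.
At $t=0$ we have $\E=a^2+o(a^2)$ and $-\ddt\E=2\int v_{xx}^2/v=16\pi^4a^2+o(a^2)$ as
$a\downarrow0$. This excludes every larger rate.
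\end{proof}

\section{The vacuum set}\label{sec:vac}

\subsection{Logarithmic estimate --- proof of Theorem \ref{tm:main}(i)}
In this subsection constants depend only on $\delta$. Fix $0<\tau\le1$ and
$0<\gamma\le\sqrt\tau/2$, and define
\[
\alpha(t)=\gamma+2\tau^{-3/2}(\tau-t)_+^2,\qquad \tau/2\le t\le1 .
\]
Then $\gamma\le\alpha\le\sqrt\tau$, $\alpha=\gamma$ on $[\tau,1]$, and
\begin{equation}\label{eq:alpha}
\frac1{\alpha(\tau/2)}\le\frac2{\sqrt\tau},\qquad
\int_{\tau/2}^1\frac{\dot\alpha^2}\alpha\dd t\le\frac4{\sqrt\tau}.
\end{equation}

We first work with the solution of \eqref{eq:reg} and omit the index $\eps$. By \eqref{eq:H3}
and \eqref{eq:Fbound}, $u\le2\tau^{-1/4}$ for $t\ge\tau/2$. Hence
$v^\alpha\le(2\tau^{-1/4})^{\sqrt\tau/2}\le2$, and Proposition \ref{prop:weighted} applies.
With $\phi=K*u$,
\begin{align*}
\ddt\int L_\alpha\phi={}&\frac12\int v^{\alpha-1}\phi\,\A(v)+\int L_\alpha\,K*(v\A(v))
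+\dot\alpha\int\pa_\alpha L_\alpha\,\phi\\
&+\frac12\int\big(\eps v^{\alpha-13}-\mu v^\alpha\big)\phi
+\int L_\alpha\,K*\big(\eps v^{-11}-\mu u\big).
\end{align*}
The second line is at least $-C\mu/\gamma$, because $|L_\alpha|\le1/\gamma$ and
$\|\eps v^{-11}-\mu u\|_1\le2\mu$. From \eqref{eq:wep}, \eqref{eq:dalpha} and Young's
inequality we obtain
\[
\ddt\int L_\alpha\phi\ge cI_\alpha
-C\Big(1+\cG+\frac{\dot\alpha^2}\alpha+\frac\mu\gamma\Big).
\]
We integrate this from $\tau/2$ to $t\in[\tau,1]$. At time $\tau/2$ we only use
$\int L_\alpha\phi\ge-1/\alpha(\tau/2)$, which holds however large the vacuum is. At time $t$
we use $L_\gamma\le v$, which implies $\int L_\gamma\phi\le C-c\int|L_\gamma|$. By
\eqref{eq:Fbound} and \eqref{eq:alpha},
\[
\int|L_\gamma(t)|+\int_\tau^tI_\gamma\dd s\le\frac C{\sqrt\tau}+\frac C\gamma\int_0^1\mu\dd s .
\]

Let $\eps\downarrow0$ with $\gamma$ fixed. The last term disappears by \eqref{eq:source}. By
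\eqref{eq:conv}, $p_\eps\to p$ and $q_\eps\to q$ a.e.\ on $\{v>0\}$ along a subsequence.
Fatou's lemma shows that the weak solution satisfies
\begin{equation}\label{eq:gamma}
\sup_{\tau\le t\le1}\int\frac{|v(t)^\gamma-1|}\gamma
+\int_\tau^1\!\!\int_{\{v>0\}}v^\gamma(q^2+\gamma p^4)\dd x\dd t\le\frac C{\sqrt\tau}.
\end{equation}
Letting $\gamma\downarrow0$, we get the bound $C/\sqrt\tau$ for $\int|g(t)|$, $\tau\le t\le1$,
and for $\int_\tau^1\int_{\{v>0\}}q^2\dd x\dd t$.

Let $t$ be a time with $v(t)\in H^2(\T)$ and $\int_{\{v(t)>0\}}q^2\dd x<\infty$. On each
component of $\{v(t)>0\}$ the function $g$ has a square integrable second derivative, so it is
bounded there. Such a component cannot end at a zero of $v(t)$. Therefore $v(t)>0$ on all of
$\T$ and $g(t)\in H^2(\T)$, for almost every $t$. This proves the part of \eqref{eq:logbound}
with $t\le1$.

For $t\ge1$ the approximations satisfy $|u-1|\le32^{-1/4}<1/2$, and hence
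$\int q^2\le2\D\le2\cG$. The remaining part of \eqref{eq:logbound} follows from
\eqref{eq:Fbound} and Fatou's lemma.\qed

\medskip
The choice $\gamma=1/n$ in \eqref{eq:gamma} gives one more estimate, which is needed below:
\begin{equation}\label{eq:levels}
\int_\tau^1\!\!\int_{\{g\ge-n\}}p^4\dd x\dd t\le\frac{Cn}{\sqrt\tau}\qquad
\text{for }n\ge2/\sqrt\tau .
\end{equation}

\begin{remark}\label{rem:sharp}
Let $\delta=0$. The Gaussian $V(t,x)=c_0t^{-1/8}\exp(-x^2/\sqrt{32t})$, normalized in
$L^2(\R)$, solves \eqref{eq:v} on the line. By the Cauchy-Schwarz inequality,
$z(t,x)=\sum_{j\in\mathbb Z}V(t+\tau,x+j)$ satisfies $2\pa_tz\ge\A(z)$. Also
$1\le\|z(t)\|_2^2\le1+Ce^{-c/\sqrt\tau}$ for $0\le t\le\tau\le1$. Take
$\sqrt{u_0}=z(0)/\|z(0)\|_2$. Then \eqref{eq:compare} gives $\int v(\tau)z(\tau)\ge1$, so
$\|v(\tau)-z(\tau)\|_2^2\le Ce^{-c/\sqrt\tau}$. Hence
$\int_{1/4}^{3/4}u(\tau)\dd x\le Ce^{-c/\sqrt\tau}$, and Jensen's inequality yields
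$\|\log u(\tau)\|_1\ge c\tau^{-1/2}-C$.
\end{remark}

\subsection{Partial regularity --- proof of Theorem \ref{tm:main}(ii)}

\subsubsection{Smoothness outside the vacuum}
By \eqref{eq:vweak}, on the open set $\{v>0\}$ we have
\[
(2\pa_t+\pa_x^4-\delta\pa_x^3)v=v_{xx}^2/v
\]
in distributions. We use the interior estimates for this constant coefficient parabolic
operator \cite{Sol}. If the right-hand side is in $L^r_{\rm loc}$ with $1<r<\infty$, then so are
$\pa_tv$ and $\pa_x^jv$ for $j\le4$. By the parabolic Sobolev embedding, $v_{xx}$ is then in
$L^{\tilde r}_{\rm loc}$ with $1/\tilde r=1/r-2/5$ if $r<5/2$, and is locally H\"older
continuous if $r>5/2$.

The inequality $\|v_{xx}\|_3^3\le\|v_x\|_2\|v_{xxx}\|_2^2$ shows that $v_{xx}\in L^3_{\rm loc}$
in space-time. We obtain successively $v_{xx}\in L^{15/4}_{\rm loc}$,
$v_{xx}\in L^{15/2}_{\rm loc}$, and H\"older continuity of $v_{xx}$. Repeated use of the
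interior Schauder estimates gives $v\in C^\infty$ on $\{v>0\}$.

\subsubsection{Level sets near a vacuum point}
Fix $0<\tau<1/4$. From now on constants may depend on $\tau$. Set
$\Omega=(\tau,1)\times\T$ and $Z_\tau=Z\cap\{t\ge2\tau\}$. By (iii) and (i), $Z_\tau$ is a
compact subset of $\Omega$ of Lebesgue measure zero. For $\xi=(t_0,x_0)$ let
\[
Q_r(\xi)=(t_0-r^4,t_0+r^4)\times(x_0-r,x_0+r)
\]
be the parabolic ball. Fix $r_0<1/2$ such that $Q_{r_0}(\xi)\subset\Omega$ for all
$\xi\in Z_\tau$.

For $t\ge\tau$, $u$ and $v$ are bounded in $H^1(\T)$, so \eqref{eq:udist} bounds $\pa_tu$ in
$H^{-3}(\T)$. Interpolation gives $\|u(t)-u(s)\|_\infty\le C|t-s|^{1/8}$. Thus
$u\le Cr^{1/2}$ on $Q_r(\xi)$ for $\xi\in Z_\tau$ and $r\le r_0$, that is,
\begin{equation}\label{eq:holder}
g\le\tfrac14\log r+C\qquad\text{on }Q_r(\xi).
\end{equation}
For $k\in\N$, define measures on $\Omega$ and maximal functions on $Z_\tau$ by
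\[
\nu=q^2\dd x\dd t,\qquad\nu_k=\mathbf 1_{\{-k\le g<-k+1\}}\,p^4\dd x\dd t,\qquad
M_k(\xi)=\sup_{0<r\le r_0}\frac{\nu_k(Q_r(\xi))}r .
\]
By \eqref{eq:logbound} and \eqref{eq:levels},
\begin{equation}\label{eq:budget}
\nu(\Omega)<\infty,\qquad\sum_{k=1}^n\nu_k(\Omega)\le Cn\quad\text{for all }n\in\N .
\end{equation}

\begin{proposition}\label{prop:density}
Let $\xi\in Z_\tau$ satisfy $\nu(Q_r(\xi))/r\to0$ as $r\downarrow0$. Then for every
$\Lambda>0$
\[
\lim_{n\to\infty}\frac1n\,\#\{k\le n:M_k(\xi)\le\Lambda\}=0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a radius for each level.}
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on
$[1,\infty)$. Put $w_k=\chi(g+k)$, with $w_k=1$ on $Z$. This function equals one near $Z$, so it
is smooth on $\Omega$. Moreover
\begin{equation}\label{eq:nested}
w_{k+1}\le\mathbf 1_{\{w_k=1\}}\le w_k,\qquad \iint_\Omega w_k\dd x\dd t\to0 .
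\end{equation}
Let $a_k(r)$ be the mean of $w_k$ over $Q_r(\xi)$. It is continuous in $r$, and by
\eqref{eq:holder} it equals one for $r\le ce^{-4k}$. For $k$ at least some $k_0$ we have
$a_k(r_0)<1/4$. Let $r_k$ be the largest $r<r_0$ with $a_k(r)=1/4$, so that $a_k\le1/4$ on
$[r_k,r_0]$. By \eqref{eq:nested}, the sequence $r_k$ is nonincreasing and tends to zero. Since
$r_k\ge ce^{-4k}$,
\[
\sum_{k=k_0}^n\log\frac{r_k}{r_{k+1}}\le4n+C .
\]
All terms of this sum are nonnegative. It therefore suffices to show that $r_k/r_{k+1}\to\infty$
as $k\to\infty$ within the set $\{k:M_k(\xi)\le\Lambda\}$. Suppose instead that, for some
$\theta>0$ and along a sequence $k\to\infty$,
\begin{equation}\label{eq:contra}
M_k(\xi)\le\Lambda,\qquad r_{k+1}\ge\theta r_k .
\end{equation}

\emph{Step 2: rescaling.} Let $\xi=(t_0,x_0)$ and define
\[
G_k(s,y)=g(t_0+r_k^4s,\,x_0+r_ky)+k,\qquad W_k=\chi(G_k).
\]
For $R\ge1$ let $Q_R=(-R^4,R^4)\times(-R,R)$ and $S_k=Q_R\cap\{0<G_k<1\}$. For fixed $R$ and
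large $k$,
\begin{equation}\label{eq:scaled}
\iint_{Q_R}|\pa_y^2G_k|^2=\frac{\nu(Q_{Rr_k}(\xi))}{r_k}\to0,\qquad
\iint_{S_k}|\pa_yG_k|^4\le\Lambda R .
\end{equation}
Where it is positive, $e^{G_k}$ is a classical solution of \eqref{eq:v} with $\delta r_k$ in
place of $\delta$. The function $\chi'(G_k)$ vanishes near the vacuum, so \eqref{eq:renorm}
applies with $\Phi=\chi'$ and any $\phi\in C_c^\infty(-R,R)$. It gives
\begin{multline*}
\int_{-R^4}^{R^4}\Big|\dds\int_\R W_k\phi\dd y\Big|\dd s\\
\le C_\phi\iint_{S_k}\Big(|\pa_y^2G_k|\big(|\pa_y^2G_k|+|\pa_yG_k|^2+1\big)
+r_k\big(|\pa_yG_k|^3+1\big)\Big).
\end{multline*}
The right-hand side tends to zero by \eqref{eq:scaled} and H\"older's inequality. Hence
\begin{equation}\label{eq:frozen}
W_k(s)-W_k(s')\to0\quad\text{in distributions on }\R,\quad\text{for all }s,s'\in\R .
\end{equation}

\emph{Step 3: the limit profile.} By \eqref{eq:scaled} and a diagonal argument, we may pass to
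a subsequence along which $\|\pa_y^2G_k(s)\|_{L^2(-R,R)}\to0$ for all $R$ and almost all
$s\in\R$. Recall that $g(t)\in H^2(\T)$ for almost all $t$. So for almost every $s$ there are
numbers $b_k,d_k$ such that
\[
G_k(s,y)=b_ky+d_k+o(1)\quad\text{locally uniformly in }y .
\]
Call such $s$ good. Let $\mathcal C$ consist of the functions $\chi(by+d)$, with $b,d\in\R$, and
the indicator functions of half-lines.

For good $s$, every subsequence of $W_k(s)$ has a further subsequence that converges in
$L^1_{\rm loc}(\R)$ to an element of $\mathcal C$. This is clear if $(b_k,d_k)$ is bounded.
Otherwise we may assume that $|(b_k,d_k)|\to\infty$ and $(b_k,d_k)/|(b_k,d_k)|\to(b,d)$. The
limit is then $\mathbf 1_{\{by+d<0\}}$, which belongs to $\mathcal C$ also when $b=0$.

Fix one good time and pass to a subsequence along which $W_k$ converges at that time to some
$W\in\mathcal C$. By \eqref{eq:frozen} and the compactness just shown, $W_k(s)\to W$ in
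$L^1_{\rm loc}(\R)$ at every good time. By dominated convergence, $W_k\to W$ in $L^1(Q_R)$ for
every $R$.

By the choice of $r_k$, the mean of $W$ over $(-R,R)$ is equal to $1/4$ for $R=1$ and is at most
$1/4$ for all $R\ge1$. For a nonconstant element of $\mathcal C$ this mean tends to $1/2$ as
$R\to\infty$. Hence $W\equiv1/4$. Now \eqref{eq:nested} and \eqref{eq:contra} give
\[
\frac14=a_{k+1}(r_{k+1})\le\theta^{-5}\,\frac{|Q_1\cap\{W_k=1\}|}{|Q_1|}\longrightarrow0,
\]
which is a contradiction.
\end{proof}

\subsubsection{Covering argument}
Suppose that $\cP^1(Z_\tau)>0$. By Frostman's lemma for compact metric spaces
\cite[Theorem 8.17]{Mat}, there is a nonzero finite Borel measure $m$ on $Z_\tau$ such that
$m(Q_r(\xi))\le r$ for all $\xi\in Z_\tau$ and $r>0$. Let $\lambda$ be a finite measure on
$\Omega$, let $O\subset\Omega$ be open, and let $\Lambda>0$. The $5r$-covering lemma gives
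\begin{equation}\label{eq:weaktype}
m\big\{\xi\in Z_\tau:\ \lambda(Q_r(\xi))>\Lambda r\text{ for some }r\le r_0
\text{ with }Q_r(\xi)\subset O\big\}\le\frac{5\lambda(O)}\Lambda .
\end{equation}

First take $\lambda=\nu$. Since $\nu(Z_\tau)=0$, there are neighborhoods $O$ of $Z_\tau$ with
$\nu(O)$ arbitrarily small. By \eqref{eq:weaktype}, $\nu(Q_r(\xi))/r\to0$ for $m$-almost every
$\xi$. Thus Proposition \ref{prop:density} applies $m$-almost everywhere.

Next take $\lambda=\nu_k$ and $O=\Omega$. The functions $M_k$ are lower semicontinuous, hence
measurable. Dominated convergence, \eqref{eq:weaktype} and \eqref{eq:budget} yield
\[
m(Z_\tau)=\lim_{n\to\infty}\frac1n\sum_{k=1}^nm\{M_k>\Lambda\}\le\frac{5C}\Lambda .
\]
As $\Lambda$ is arbitrary, $m(Z_\tau)=0$, a contradiction. Therefore $\cP^1(Z_\tau)=0$ for
every $\tau$, and so $\cP^1(Z)=0$. The proof of Theorem \ref{tm:main} is complete.\qed

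\begin{thebibliography}{99}

\bibitem{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de
Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{Bec} W.~Beckner. Sharp Sobolev inequalities on the sphere and the Moser-Trudinger
inequality. \emph{Ann. of Math.} 138 (1993), 213--242.

\bibitem{BF} F.~Bernis and A.~Friedman. Higher order nonlinear degenerate parabolic equations.
\emph{J. Differential Equations} 83 (1990), 179--206.

\bibitem{BLS} P.~Bleher, J.~Lebowitz and E.~Speer. Existence and positivity of solutions of a
fourth-order nonlinear PDE describing interface fluctuations. \emph{Comm. Pure Appl. Math.}
47 (1994), 923--942.

\bibitem{BGT} C.~Bordenave, P.~Germain and T.~Trogdon. An extension of the
Derrida-Lebowitz-Speer-Spohn equation. \emph{J. Phys. A} 48 (2015); arXiv:1402.6620.

\bibitem{Buk} M.~Bukal. Well-posedness and convergence of a numerical scheme for the corrected
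Derrida-Lebowitz-Speer-Spohn equation using the Hellinger distance. arXiv:2001.02305 (2020).

\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg. Partial regularity of suitable weak
solutions of the Navier-Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{DLSS} B.~Derrida, J.~Lebowitz, E.~Speer and H.~Spohn. Dynamics of an anchored Toom
interface. \emph{J. Phys. A} 24 (1991), 4805--4834.

\bibitem{DGJ} J.~Dolbeault, I.~Gentil and A.~J\"ungel. A logarithmic fourth-order parabolic
equation and related logarithmic Sobolev inequalities. \emph{Commun. Math. Sci.} 4 (2006),
275--290.

\bibitem{Fis13} J.~Fischer. Uniqueness of solutions of the Derrida-Lebowitz-Speer-Spohn equation
and quantum drift-diffusion models. \emph{Comm. Partial Differential Equations} 38 (2013),
2004--2047.

\bibitem{Fis14} J.~Fischer. Infinite speed of support propagation for the
Derrida-Lebowitz-Speer-Spohn equation and quantum drift-diffusion models. \emph{NoDEA} 21
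(2014), 27--50.

\bibitem{GST} U.~Gianazza, G.~Savar\'e and G.~Toscani. The Wasserstein gradient flow of the
Fisher information and the quantum drift-diffusion equation. \emph{Arch. Ration. Mech. Anal.}
194 (2009), 133--220.

\bibitem{Gro} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975),
1061--1083.

\bibitem{Hen} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes
in Math. 840, Springer, 1981.

\bibitem{JM06} A.~J\"ungel and D.~Matthes. An algorithmic construction of entropies in
higher-order nonlinear PDEs. \emph{Nonlinearity} 19 (2006), 633--659.

\bibitem{JM08} A.~J\"ungel and D.~Matthes. The Derrida-Lebowitz-Speer-Spohn equation: existence,
nonuniqueness, and decay rates of the solutions. \emph{SIAM J. Math. Anal.} 39 (2008),
1996--2015.

\bibitem{JP00} A.~J\"ungel and R.~Pinnau. Global nonnegative solutions of a nonlinear
fourth-order parabolic equation for quantum systems. \emph{SIAM J. Math. Anal.} 32 (2000),
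760--777.

\bibitem{JP01} A.~J\"ungel and R.~Pinnau. A positivity-preserving numerical scheme for a
nonlinear fourth order parabolic system. \emph{SIAM J. Numer. Anal.} 39 (2001), 385--406.

\bibitem{JV} A.~J\"ungel and I.~Violet. First-order entropies for the
Derrida-Lebowitz-Speer-Spohn equation. \emph{Discrete Contin. Dyn. Syst. Ser. B} 8 (2007),
861--877.

\bibitem{LV} P.-L.~Lions and C.~Villani. R\'egularit\'e optimale de racines carr\'ees.
\emph{C. R. Acad. Sci. Paris} 321 (1995), 1537--1541.

\bibitem{MSS} D.~Matthes, G.~Savar\'e and A.~Schlichting. Maximal monotonicity and contraction
semigroup for the quantum drift-diffusion (Derrida-Lebowitz-Speer-Spohn) equation.
arXiv:2608.16792 (2026).

\bibitem{Mat} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge
University Press, 1995.

\bibitem{OR} W.~O\.za\'nski and J.~Robinson. Partial regularity for a surface growth model.
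\emph{SIAM J. Math. Anal.} 51 (2019), 228--255.

\bibitem{Sol} V.~A.~Solonnikov. On boundary value problems for linear parabolic systems of
differential equations of general form. \emph{Proc. Steklov Inst. Math.} 83 (1965).

\end{thebibliography}
\end{document}
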